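\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nar}[theorem]{Notation and Remarks}
\newtheorem{dar}[theorem]{Definition and Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\Vx}{Vert}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Higher secant loci of rational normal scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodmann and Park found that the secant lines through a point meet a rational normal scroll $X$ in a locus of one of six types, and they described the corresponding strata of the ambient space. We solve the same problem for $q$-secant $(q-1)$-planes, for every $q$, every scroll and every characteristic. The non-empty $q$-secant loci are determined as schemes, and their types are the pairs of partitions of total size $q$. We decide which types occur on a given scroll. Each non-empty stratum is irreducible, has an explicit dimension, and is obtained from an explicit join by removing other such joins and the $(q-1)$-st secant variety.

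By the same method we list, in codimension at least two, all arithmetically Cohen--Macaulay higher secant varieties of simple projections of scrolls. Each is either a secant variety of a scroll or a non-normal Del Pezzo higher secant variety.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed, and its characteristic is arbitrary. For a projective variety $X$ we write $\sigma_q(X)$ for the closure of the union of the spans of $q$ points of $X$.

Let $X$ be a rational normal scroll of codimension at least two and let $p\notin X$. The projection $X_p$ of $X$ from $p$ has almost minimal degree. By \cite{BS}, its arithmetic depth is determined by the locus in which $X$ meets the secant lines through $p$. Brodmann and Park \cite{BP} proved that for smooth $X$ this locus is empty, two points, a double point, a conic, a pair of lines or a quadric surface. They expressed the six strata through joins, and they deduced the list of non-normal Del Pezzo varieties. Park \cite{P} studied secant lines in the same way for other varieties with property $N_2$.

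Secant lines do not distinguish between the points outside $\sigma_2(X)$. Every point $p\notin X$, however, lies in $\sigma_q(X)\setminus\sigma_{q-1}(X)$ for a unique $q\geq2$. The subschemes of length $q$ whose span contains $p$ then sweep out the \emph{$q$-secant locus} $\Sigma^q_p(X)$. This leads to the following problem.

\medskip
\begin{enumerate}
\item[(1.1)] For every $q\geq 2$, find all schemes $\Sigma^q_p(X)$ with $p\notin\sigma_{q-1}(X)$, and describe the set of points $p$ for which the locus has a given type.
\end{enumerate}
\medskip

The case $q=2$ is the subject of \cite{BP}. For larger $q$ and a \emph{general} point $p$, the underlying sets are the higher entry loci studied by Chiantini and Ciliberto \cite{CC} and by Ballico and Ventura \cite{BV}; a scroll with reducible entry locus appears in \cite[Example 3.18]{CC}. For an arbitrary point, in characteristic zero, Ga{\l}\k{a}zka, Jung and Moon \cite{GJM} compute the rank and the border rank, in the language of simultaneous Waring decompositions of binary forms. We know of no earlier classification of the loci or of the strata for $q\geq3$.

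We answer (1.1) in full. By Theorems \ref{thm:loci} and \ref{thm:cone}, a non-empty $q$-secant locus is described by two partitions $\mu,\lambda$ with $|\mu|+|\lambda|=q$. It consists of linear spaces with multiplicities $\mu_i$ and, if $\lambda\neq\emptyset$, of a subscroll whose type is read off from $\lambda$. All pairs occur. Counting the empty locus, there are thus exactly $1+b(q)$ types, where $\sum b(q)z^q=\prod_{i\geq 1}(1-z^i)^{-2}$. For $q=2,3,4,5$ these numbers are $6,11,21,37$.

Theorem \ref{thm:strata} describes the strata. It gives a numerical criterion for a type to occur on a given scroll, expresses each stratum through joins, and computes its dimension.

In Section 5 we turn to the secant varieties of $X_p$. Theorem \ref{thm:acm} lists all triples $(X,p,k)$ for which $\sigma_k(X_p)$ is arithmetically Cohen--Macaulay of codimension at least two. For $k=1$ this is the list of \cite[Theorem 6.2]{BP} without its cubic hypersurfaces. For larger $k$ we obtain Del Pezzo $k$-secant varieties in the sense of Choe and Kwak \cite{CK}, some of which come from smooth surfaces.

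Our tool is to regard $p$ as an extension of vector bundles on $\PP^1$. The relation between extensions and secant spaces is due to Lange and Narasimhan \cite{LN}, and it was used for scrolls by Choe and Hitching \cite{CH}. The key observation here is that a single Harder--Narasimhan quotient of the extension carries all $q$-secant spaces through $p$.

\section{Preliminaries}

\begin{nar}
(A) Put $S=K[s,t]$, $\OO=\OO_{\PP^1}$, $\omega=\OO(-2)$ and $c_+=\max(c,0)$. For a vector bundle $A$ on $\PP^1$, let $A_{\geq j}$ be the sum of its line summands of degree at least $j$, and let $A_{\leq j}=A/A_{\geq j+1}$. Projective bundles parametrize quotients. Fix
\[
E=\OO(a_1)\oplus\dots\oplus\OO(a_n),\qquad 0\leq a_1\leq\dots\leq a_n,\qquad \deg E\geq2,
\]
and put $V=H^0(E)$ and $N_j=h^0(E(-j))=\sum_i(a_i-j+1)_+$. The scroll $X=S(a_1,\dots,a_n)$ is the image of $\PP(E)$ in $\PP(V)$. The map $\PP(E)\to X$ is an isomorphism over $X\setminus\Vx(X)$, and the preimage of the vertex is $\PP(E_{\leq0})$. Let $\varphi:\PP(E)\to\PP^1$ be the projection. Points of $\PP(V)$ are represented by elements of $V^*$.

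(B) Let $G$ be a coherent sheaf on $\PP^1$ and let $\xi\in H^0(G)^*$. For $f\in S_j$ define $f\circ\xi\in H^0(G(-j))^*$ by $(f\circ\xi)(v)=\xi(fv)$. The forms with $f\circ\xi=0$ make up the \emph{apolar ideal} $I(\xi)\subseteq S$. For $0\neq f\in S_j$, the space $f^\perp=\{x\in V^*\mid f\circ x=0\}$ has codimension $N_j$. Hence the union of these spaces is closed and irreducible. If $f$ is square-free, $f^\perp$ is spanned by the rulings over its roots. So the affine cone over $\sigma_j(X)$ is
\begin{equation}\label{eq:sigma}
C_j=\{x\in V^*\mid I(x)_j\neq0\}.
\end{equation}

(C) The multiplication $S_j\otimes H^0(E(-j))\to V$ gives a $(j+1)\times N_j$ matrix $M_j$ of linear forms. It is $1$-generic, that is, no product of two non-zero elements vanishes. The maximal minors of a $1$-generic $u\times v$ matrix with $u\leq v$ generate a Cohen--Macaulay prime ideal of codimension $v-u+1$ \cite[Theorem 6.4]{E}. Consequently $C_j=V^*$ if $N_j\leq j$. Otherwise $C_j$ is Cohen--Macaulay of codimension $N_j-j$, and its ideal is generated by the maximal minors of $M_j$ (cf.\ \cite{CJ}). In particular, no non-zero form of degree at most $j$ vanishes on $C_j$.
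\end{nar}

\begin{nar}
By Serre duality $H^0(G)^*=\Ext^1(G,\omega)$, so $\xi$ defines an extension
\[
0\to\omega\to F_\xi\to G\to0 .
\]
Its push-out along $f:\omega\to\OO(j-2)$ has class $f\circ\xi$. Therefore
\begin{equation}\label{eq:extend}
I(\xi)_j=\{f\in S_j\mid f:\omega\to\OO(j-2)\text{ extends to }F_\xi\}.
\end{equation}
For $j\geq0$ the cohomology sequence gives
\begin{equation}\label{eq:sections}
H^0(F_\xi(-j))=\{v\in H^0(G(-j))\mid \xi(S_jv)=0\}.
\end{equation}
If $G=\OO(a)$ and $\xi\neq0$, then $F_\xi$ is a sum of two line bundles, and \eqref{eq:sections} yields the classical formula
\begin{equation}\label{eq:binary}
\dim (S/I(\xi))_j=\min(j+1,\rho,a+1-j)\qquad(0\leq j\leq a+1),
\end{equation}
where $\rho$ is the initial degree of $I(\xi)$.
\end{nar}

\begin{dar}\label{def:type}
(A) Let $U\subseteq S_q$ have basis $f_1,\dots,f_m$ with $m\geq1$, and let $D=\sum\mu_ix_i$ be its base divisor, the $x_i\in\PP^1$ being distinct. Define $G_U$ by
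\begin{equation}\label{eq:GU}
0\to\omega\xrightarrow{(f_1,\dots,f_m)}\OO(q-2)^m\to G_U\to0 .
\end{equation}
Then
\begin{equation}\label{eq:split}
G_U\cong\OO_D\oplus\bigoplus_{j=1}^{m-1}\OO(q-2+\lambda_j).
\end{equation}
Here $\lambda_j\geq1$ because the $f_i$ are independent, and comparing degrees gives $|\mu|+|\lambda|=q$. We call the pair of partitions $\tau=(\mu\,|\,\lambda)$ the \emph{type} of $U$. Writing $\ell$ for the number of parts, we have $m=\ell(\lambda)+1$. Dually, the kernel of $U\otimes\OO\to\OO(q)$ is $\bigoplus\OO(-\lambda_j)$. So $U^\perp=\bigcap_{f\in U}f^\perp$ satisfies
\begin{equation}\label{eq:Uperp}
\codim U^\perp=mN_q-\sum_jN_{q+\lambda_j}.
\end{equation}

(B) All $D$ and $\lambda$ with $\deg D+|\lambda|=q$ occur: multiply an equation of $D$ by the monomials $s^bt^{|\lambda|-b}$, where $b$ runs through $0$ and the partial sums of $\lambda$. The set $\mathrm{Gr}_\tau$ of spaces of type $\tau$ has dimension
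\begin{equation}\label{eq:Gr}
g_\tau=\ell(\mu)+m(|\lambda|-\ell(\lambda))-\sum_{i,j}(\lambda_i-\lambda_j-1)_+ .
\end{equation}
Indeed, $D$ has $\ell(\mu)$ parameters. Put $B=\bigoplus\OO(\lambda_j)$. For fixed $D$, the bases of such spaces, up to a common scalar, correspond to the surjections $\OO^m\to B$ modulo the free action of $\operatorname{Aut}B$. This gives $\ell(\mu)+m\,h^0(B)-\dim\operatorname{End}B-(m^2-1)=g_\tau$ parameters. The stratification of the Grassmannian by $\lambda$ and its dimension count are due to Iarrobino \cite{I}.
\end{dar}

\section{Possible Higher Secant Loci}

\begin{dar}
Let $q\geq2$ and $p\notin\sigma_{q-1}(X)$. A \emph{$q$-secant scheme} of $p$ is a subscheme $Z\subset X\setminus\Vx(X)$ of length $q$ with $p\in\langle Z\rangle$. The \emph{$q$-secant locus} $\Sigma^q_p(X)$ is the smallest closed subscheme of $X$ containing all of them.

The scheme-theoretic image $\varphi(Z)$ is a divisor of degree at most $q$, and its equation lies in $I(p)$. By \eqref{eq:sigma} its degree is exactly $q$. Thus $Z\cong\varphi(Z)$, and $\Sigma^q_p(X)=\emptyset$ if $p\notin\sigma_q(X)$. If $p\in\sigma_q(X)$, we define the \emph{type} of $p$ to be that of $I(p)_q$.
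\end{dar}

We begin with smooth scrolls. Let $\nu$ be the rank of $E^-:=E_{\leq q-2}$.

\begin{theorem}\label{thm:loci}
Let $X$ be smooth and let $p\in\sigma_q(X)\setminus\sigma_{q-1}(X)$ have type $(\mu\,|\,\lambda)$ and base divisor $D=\sum\mu_ix_i$. Put $m=\ell(\lambda)+1$ and $F'=\OO(q-2)^m\oplus E^-$.
\begin{enumerate}
\item[(a)] Each $q$-secant scheme of $p$ spans a $(q-1)$-plane. These schemes correspond bijectively to the points of a vector bundle of rank $\sum_i(q-1-a_i)_+$ over $\PP^{m-1}$.
\item[(b)] The span $L$ of $\Sigma^q_p(X)$ has dimension $m(q-1)+h^0(E^-)$. The scheme $X\cap L$ is isomorphic over $\PP^1$ to a Cartier divisor $W+\sum_i\mu_i\Pi_i$ on $\PP(F')$, where $\Pi_i$ is the fibre over $x_i$. In $X$, the component $W$ is a rational normal scroll
\[
S(a_1,\dots,a_\nu,\ q-2+\lambda_1,\dots,q-2+\lambda_{m-1}),
\]
and $\Pi_i$ is a linear space of dimension $\nu+m-1$ in the ruling over $x_i$.
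\item[(c)] If $\lambda\neq\emptyset$, then $\Sigma^q_p(X)=X\cap L$. If $\lambda=\emptyset$, then $\Sigma^q_p(X)=\sum_i\mu_i\Pi_i\cong D\times\PP^\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F=F_p$, and let $f_1,\dots,f_m$ be a basis of $U=I(p)_q$.

\emph{Step 1: the quotient $F_{\leq q-2}$.} By \eqref{eq:extend} there are exact sequences
\[
0\to\Hom(E,\OO(j))\to\Hom(F,\OO(j))\to I(p)_{j+2}\to0 .
\]
Extend each $f_i$ to $F$. Together with $F\to E\to E^-$, this gives a map $F\to F'$. Since $I(p)$ vanishes in degrees below $q$, the induced map $\Hom(F',\OO(j))\to\Hom(F,\OO(j))$ is bijective for all $j\leq q-2$. Hence $F'=F_{\leq q-2}$. The map $\omega\to F'$ is $(f_1,\dots,f_m,0)$, which is injective. We obtain an exact sequence
\begin{equation}\label{eq:key}
0\to F_{\geq q-1}\to E\to G\to0,\qquad G=F'/\omega=G_U\oplus E^- .
\end{equation}
The bundle $F_{\geq q-1}$ is globally generated and has no $H^1$. Therefore $L':=\PP(H^0(G))$ is a linear subspace of $\PP(V)$, and its scheme-theoretic preimage in $\PP(E)$ is $\PP(G)$. At the same time $\PP(G)$ is the divisor $\sum f_iy_i=0$ on $\PP(F')$, where the $y_i$ are the fibre coordinates belonging to $\OO(q-2)^m$.

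\emph{Step 2: the secant schemes.} Let $\Omega$ be the set of maps $\psi:F'\to\OO(q-2)$ that are non-zero on $\omega$. Thus
\[
\Omega=(K^m\setminus0)\times\Hom(E^-,\OO(q-2)),
\]
and every $\psi\in\Omega$ is a split surjection. It induces a surjection $E\to G\to T_\psi:=\OO(q-2)/\omega$, and hence a subscheme $Z_\psi=\PP(T_\psi)$ of length $q$. The extension $F$ is the pull-back of $0\to\omega\to\OO(q-2)\to T_\psi\to0$. So $p$ factors through $H^0(T_\psi)$, which means that $p\in\langle Z_\psi\rangle$. As $H^1(\ker\psi)=0$, the map $V\to H^0(T_\psi)$ is onto, and $\langle Z_\psi\rangle$ is a $(q-1)$-plane.

Conversely, let $Z$ be a $q$-secant scheme of $p$. Since $Z\cong\varphi(Z)$, it is given by a surjection $E\to T\cong\OO_{\varphi(Z)}$, and $p$ is induced by some $\xi\in H^0(T)^*$. This gives a surjection $F\to F_\xi$ which is the identity on $\omega$. The sheaf $F_\xi$ has rank one and degree $q-2$. If its torsion has length $c$, its torsion-free quotient is $\OO(q-c-2)$, so $I(p)_{q-c}\neq0$ by \eqref{eq:extend}. Hence $c=0$ and $F_\xi\cong\OO(q-2)$. The surjection factors through $F'$, and $Z=Z_\psi$ for some $\psi\in\Omega$. Now $V\to H^0(T)$ is onto, so $\xi$ is unique. As $\Hom(E,\omega)=0$, the map $\psi$ is unique up to a scalar. The secant schemes are thus parametrized by $\Omega/K^*$, which proves (a).

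\emph{Step 3: their union.} The bundle $(F')^\vee(q-2)$ is globally generated. So the evaluation map
\[
\Omega\times\PP^1\to\PP(F'),\qquad(\psi,x)\mapsto[\psi_x],
\]
is smooth, with image $\PP(F')\setminus\PP(E^-)$. The preimage of $\PP(G)$ is finite and flat over $\Omega$, and its fibres are the $Z_\psi$. As $\Omega$ is reduced, no proper closed subscheme of this preimage contains all fibres. By faithful flatness, $\Sigma^q_p(X)$ is the scheme-theoretic closure of $\PP(G)\setminus\PP(E^-)$.

\emph{Step 4: the components.} Let $g$ be an equation of $D$. The factorization $\sum f_iy_i=g\sum(f_i/g)y_i$ gives $\PP(G)=W+\sum\mu_i\Pi_i$ with $W=\PP(G/\OO_D)$. The map $V\to H^0(G/\OO_D)$ is onto, so $W$ is the stated scroll.

If $m\geq2$, then $\PP(E^-)$ has codimension at least two in $\PP(F')$ and contains no associated point of the divisor $\PP(G)$. So $\Sigma^q_p(X)=\PP(G)$. If $m=1$, then $W=\PP(E^-)$, and Step 3 gives $\Sigma^q_p(X)=\PP(F'|_D)=\PP(G|_D)$.

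The space of sections of $\OO(1)$ on the divisor $\PP(G)$ is $H^0(G)$. For $m=1$ the restriction $H^0(G)\to H^0(G|_D)$ is injective, because $H^0(E^-(-q))=0$. So $L=L'$ in both cases. Finally $\dim L'=h^0(G)-1=h^0(F')$. This proves (b) and (c).
\end{proof}

Now let $X$ be a cone over the smooth scroll $X_0=\PP(E_{\geq1})$, and let $\bar p$ be the restriction of $p$ to $H^0(E_{\geq1})$.

\begin{theorem}\label{thm:cone}
Let $p\in\sigma_q(X)\setminus\sigma_{q-1}(X)$. Then $\bar p\in\sigma_q(X_0)\setminus\sigma_{q-1}(X_0)$ has the same type as $p$, and the scheme $\Sigma^q_p(X)$ is the cone over $\Sigma^q_{\bar p}(X_0)$ with vertex $\Vx(X)$.
\end{theorem}

\begin{proof}
We have $I(p)_j=I(\bar p)_j$ for $j\geq1$. Steps 1--3 above are valid on $\PP(E)$. The schemes $Z_\psi$ avoid $\PP(E^-)$, and hence the preimage of the vertex. So $\Sigma^q_p(X)$ is the scheme-theoretic closure of $(X\cap L')\setminus\PP(H^0(E^-))$. The two linear spaces here have the equations $S_{q-1}H^0(F_p(1-q))$ and $H^0(E_{\geq q-1})$. By \eqref{eq:sections}, these equations are the same for $(X,p)$ as for $(X_0,\bar p)$. The claim follows.
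\end{proof}

\begin{remark}
Let $X$ be smooth and $q=2$. Then $\nu=0$, the secant lines through $p$ fill $L=\PP^m$, and $\Sigma^2_p(X)=X\cap L$ is the secant locus of \cite{BP}. The types $(11\,|\,\emptyset)$, $(2\,|\,\emptyset)$, $(\emptyset\,|\,2)$, $(1\,|\,1)$ and $(\emptyset\,|\,11)$ give two points, a double point, a conic, a pair of lines and a smooth quadric surface.
\end{remark}

\section{The Higher Secant Stratification}

In this section $X$ may be smooth or a cone, and $q\geq2$ is fixed.

\begin{dar}
(A) Let $SL^\tau(X)$ be the set of points of $\sigma_q(X)\setminus\sigma_{q-1}(X)$ of type $\tau$. Together with $\PP(V)\setminus\sigma_q(X)$, these sets form the \emph{$q$-secant stratification} of $\PP(V)\setminus\sigma_{q-1}(X)$.

(B) For $u:E\to G$ and $\xi\in H^0(G)^*$, let $u^*\xi\in V^*$ be the induced functional. Let $\mathcal T_j\subseteq\PP(V)$ be the union of the spans of the thickened rulings $\varphi^{-1}(jx)$, $x\in\PP^1$. As $\OO_{jx}$ is Gorenstein, $\mathcal T_j$ consists of the points $u^*\xi$ with $G=\OO_{jx}$. Thus $\mathcal T_1=X$, and $\mathcal T_2$ is the tangent variety if $X$ is smooth.

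Let $\mathcal R_d$ be the closure of the union of the spans of the sections of $\varphi$ of degree at most $d$. Equivalently, it is the closure of the set of points $u^*\xi$ with $G=\OO(d)$. For $\tau=(\mu\,|\,\lambda)$ put
\[
J_\tau=\Jn\big(\mathcal T_{\mu_1},\dots,\mathcal T_{\mu_{\ell(\mu)}},\ \mathcal R_{q-2+\lambda_1},\dots,\mathcal R_{q-2+\lambda_{\ell(\lambda)}}\big),
\]
where empty factors are omitted.

(C) For distinct types we write $(\mu'\,|\,\lambda')\prec(\mu\,|\,\lambda)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\ell(\lambda')>\ell(\lambda)$;
\item[(ii)] $\ell(\lambda')=\ell(\lambda)$, $\lambda'\neq\lambda$, and $\sum_j(d-\lambda'_j)_+\geq\sum_j(d-\lambda_j)_+$ for all $d$;
\item[(iii)] $\lambda'=\lambda$, and $\mu'$ arises from $\mu$ by merging parts.
\end{enumerate}
This is a strict partial order.
\end{dar}

\begin{theorem}\label{thm:strata}
Let $\tau=(\mu\,|\,\lambda)$ with $|\mu|+|\lambda|=q$, and let $m=\ell(\lambda)+1$.
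\begin{enumerate}
\item[(a)] $SL^\tau(X)=J_\tau\setminus\big(\sigma_{q-1}(X)\cup\bigcup_{\tau'\prec\tau}J_{\tau'}\big)$.
\item[(b)] $SL^\tau(X)$ is non-empty if and only if
\begin{gather}
\#\{j\mid\lambda_j=1\}\leq\#\{i\mid a_i=q-1\},\label{eq:c1}\\
\sum_{\lambda_j\leq d}(\lambda_j-1)\leq\sum_{a_i\leq q-2+d}(a_i-q+1)_+\quad\text{for all }d\geq2,\label{eq:c2}\\
q-\ell(\lambda)\leq N_q.\label{eq:c3}
\end{gather}
\item[(c)] In that case $SL^\tau(X)$ is an irreducible quasi-projective variety with closure $J_\tau$. With $g_\tau$ as in \eqref{eq:Gr}, its codimension in $\PP(V)$ is
\[
mN_q-\sum_jN_{q+\lambda_j}-g_\tau .
\]
\end{enumerate}
In particular, all types occur on the scroll with $E=\OO(q-1)^q\oplus\OO(q)^q$.
\end{theorem}

The proof uses two lemmas. Let $G$ be a sheaf of the form \eqref{eq:split} belonging to $\tau$. Call $\xi\in H^0(G)^*$ \emph{regular} if $I(\xi)_{q-1}=0$. Call $u:E\to G$ \emph{admissible} if $H^0(u(-q))$ and $H^0(u(1-q))$ are surjective. Both conditions are open.

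\begin{lemma}\label{lem:param}
Every such $G$ has a regular $\xi$, and for every regular $\xi$ the space $I(\xi)_q$ has type $\tau$. The stratum $SL^\tau(X)$ consists of the points $p=u^*\xi$, where $G$ belongs to $\tau$, $u$ is admissible and $\xi$ is regular. For these points $I(p)_q=I(\xi)_q$.
\end{lemma}

\begin{proof}
We have $G\cong G_U$ for some $U$ by \ref{def:type}(B), and the class of \eqref{eq:GU} is regular by \eqref{eq:extend}.

Let $\xi$ be regular. Since $h^0(G(1-q))=q$, the pairing $\xi(fv)$ between $S_{q-1}$ and $H^0(G(1-q))$ is perfect. So $H^0(F_\xi(1-q))=0$ by \eqref{eq:sections}. As $F_\xi$ has rank $m$ and degree $m(q-2)$, it is $\OO(q-2)^m$. The components of $\omega\to F_\xi$ span $I(\xi)_q$, and they are independent because $\Hom(G,\OO(q-2))=0$. So $I(\xi)_q$ has type $\tau$.

If $u$ is admissible, then $I(u^*\xi)$ and $I(\xi)$ agree in degrees $q-1$ and $q$, so $u^*\xi\in SL^\tau(X)$. Conversely, let $p\in SL^\tau(X)$. The map $u:E\to G_U$ from \eqref{eq:key} is admissible, because $H^1(F_{\geq q-1}(-j))=0$ for $j\leq q$. By construction $p=u^*\xi$, where $\xi$ is the class of \eqref{eq:GU}.
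\end{proof}

For $D=0$, the next lemma is a form of the weighted dominance criterion for Kronecker modules of Sz\'ant\'o and Sz\"oll\H{o}si (see \cite[Section 3]{SS}). We give a direct proof which allows torsion.

\begin{lemma}\label{lem:maxrank}
Let $A$ and $B$ be vector bundles on $\PP^1$, with $B$ globally generated, and let $D$ be an effective divisor. Suppose that $h^0(B_{\leq d})\leq h^0(A_{\leq d})$ for all $d$, and that $h^0(B)+\deg D\leq h^0(A)$. Then some map $A\to B\oplus\OO_D$ is surjective on global sections.
\end{lemma}

\begin{proof}
Choose an affine coordinate $z$ with $\infty\notin D$, and use induction on the rank of $B$. Multiplication by $z^w$ sends the monomial basis of $H^0(\OO(a))$ to $z^w,\dots,z^{w+a}$. If $B=0$, we choose one shift $w$ for each summand of $A$ so that these blocks cover $1,\dots,z^{\deg D-1}$.

Otherwise write $B=\OO(l)\oplus B'$ with $l$ minimal. The blocks of $A_{\leq l}$ have lengths at most $l+1$ and total length at least $l+1$. So they can be placed inside $1,\dots,z^l$ in such a way as to cover it. This gives $u_0:A\to A_{\leq l}\to\OO(l)$ which is surjective on sections.

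The kernel $A'$ of $u_0$ is the direct sum of $A_{\geq l+1}$ and a subbundle of $A_{\leq l}$. Hence $h^0(A'_{\leq d})=h^0(A_{\leq d})-(l+1)$ for $d\geq l$. By induction, some map $A'\to B'\oplus\OO_D$ is surjective on sections. It extends to a map $u_1$ on $A$, since $\Ext^1(\OO(l),B'\oplus\OO_D)=0$. Then $(u_0,u_1)$ is as required.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:strata}.}
The triples $((x_i),u,\xi)$, with $u\in\Hom(E,G)$ and $\xi\in H^0(G)^*$ arbitrary, form a vector bundle $\mathcal P$ over the space of $\ell(\mu)$ distinct ordered points of $\PP^1$. Decomposing $u$ and $\xi$ along the summands of $G$ shows that the elements $u^*\xi$ are dense in the cone over $J_\tau$. In particular $SL^\tau(X)\subseteq J_\tau$ by Lemma \ref{lem:param}.

(a): We claim that every $p\in J_\tau\setminus\sigma_{q-1}(X)$ has a type $\tau'=(\mu'\,|\,\lambda')\preceq\tau$. The condition that $I(p)_q$ contain a member of $\overline{\mathrm{Gr}_\tau}$ is closed. It holds for $u^*\xi$ whenever $\xi$ is regular, and hence on all of $J_\tau$.

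If $\dim I(p)_q>m$, we are in case (i). Otherwise $I(p)_q\in\overline{\mathrm{Gr}_\tau}$. For $U\in\mathrm{Gr}_\tau$, the kernel of $U\otimes S_{d-1}\to S_{q+d-1}$ has dimension $\sum_j(d-\lambda_j)_+$. By semicontinuity, either (ii) holds or $\lambda'=\lambda$. Having a common factor $\prod l_i^{\mu_i}$, with linear forms $l_i$ not necessarily distinct, is a closed condition on $U$. So if $\lambda'=\lambda$, then $\mu'=\mu$ or (iii) holds. This proves the claim.

By the claim, $SL^\tau(X)$ misses $J_{\tau'}$ for $\tau'\prec\tau$. Conversely, a point of the right-hand side of (a) has a type $\tau'\preceq\tau$ and lies in $J_{\tau'}$, so $\tau'=\tau$.

(b): Let $u$ be admissible. Its composite with the projection of $G$ onto $\bigoplus_{\lambda_j\leq d}\OO(q-2+\lambda_j)$ factors through $E_{\leq q-2+d}$. Twisting by $1-q$ with $d=1$ gives \eqref{eq:c1}, and twisting by $-q$ gives \eqref{eq:c2}. As $h^0(G(-q))=q-\ell(\lambda)$, we also get \eqref{eq:c3}.

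Conversely, assume these inequalities and let $G$ be any sheaf belonging to $\tau$. Write $G=\OO(q-1)^c\oplus G_1$ with $c=\#\{j\mid\lambda_j=1\}$. Lemma \ref{lem:maxrank} gives $u_1:E_{\geq q}\to G_1$ with $H^0(u_1(-q))$ onto. Then $H^0(u_1(1-q))$ is onto as well, because $H^0(G_1(1-q))=S_1H^0(G_1(-q))$. By \eqref{eq:c1}, the summands of $E$ of degree $q-1$ can be projected onto $\OO(q-1)^c$. The direct sum of these two maps is admissible.

(c): By Lemma \ref{lem:param}, $SL^\tau(X)$ is the image of a dense open subset of $\mathcal P$. So it is irreducible and dense in $J_\tau$, and it is locally closed by (a). The proof of (b) gave an admissible $u$ for every $G$. Hence $p\mapsto I(p)_q$ maps $SL^\tau(X)$ onto $\mathrm{Gr}_\tau$. The fibre over $U$ is a non-empty open subset of the projective space of lines in $U^\perp$. Now apply \eqref{eq:Uperp} and \eqref{eq:Gr}. \qed

\begin{remark}
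For $q=2$ the five varieties $J_\tau$ are $\operatorname{Sec}X$, $\operatorname{Tan}X$ and the sets $U$, $B$, $A$ of \cite[Theorem 4.2]{BP}. The table shows the case $q=3$ for scrolls with $a_1\geq2$. Here $n_j=\#\{i\mid a_i=j\}$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|}\hline
$\tau$&$\Sigma^3_p(X)$&$J_\tau$&occurs if and only if\\\hline
$(111\,|\,\emptyset)$&three points&$\sigma_3(X)$&$N_3\geq3$\\
$(21\,|\,\emptyset)$&a double and a simple point&$\Jn(\mathcal T_2,X)$&$N_3\geq3$\\
$(3\,|\,\emptyset)$&a curvilinear triple point&$\mathcal T_3$&$N_3\geq3$\\
$(\emptyset\,|\,3)$&$S(4)$&$\mathcal R_4$&$n_3+2n_4\geq2$\\
$(1\,|\,2)$&$S(3)$ and a line&$\Jn(X,\mathcal R_3)$&$n_3\geq1,\ N_3\geq2$\\
$(11\,|\,1)$&$S(2)$ and two lines&$\Jn(X,X,\mathcal R_2)$&$n_2\geq1,\ N_3\geq2$\\
$(2\,|\,1)$&$S(2)$ and a double line&$\Jn(\mathcal T_2,\mathcal R_2)$&$n_2\geq1,\ N_3\geq2$\\
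$(\emptyset\,|\,21)$&$S(2,3)$&$\Jn(\mathcal R_2,\mathcal R_3)$&$n_2\geq1,\ n_3\geq1$\\
$(1\,|\,11)$&$S(2,2)$ and a plane&$\Jn(X,\mathcal R_2,\mathcal R_2)$&$n_2\geq2,\ N_3\geq1$\\
$(\emptyset\,|\,111)$&$S(2,2,2)$&$\sigma_3(\mathcal R_2)$&$n_2\geq3$\\\hline
\end{tabular}

\medskip
Table 1: The non-empty $3$-secant loci
\end{center}
\end{remark}

\section{Non-Normal Del Pezzo Secant Varieties}

\begin{nar}\label{not:five}
(A) Fix $k\geq1$. A $k$-th secant variety of codimension $e$ is a \emph{Del Pezzo $k$-secant variety} \cite{CK} if it has degree $d=\binom{e+k}{k}+\binom{e+k-1}{k-1}$ and sectional genus $(k-1)d+1$.

(B) Let $p\notin X$, and put
\[
I=I(p),\quad H(j)=\dim(S/I)_j,\quad h=H(k),\quad N=N_k,\quad C=C_k,\quad F=F_p .
\]
Let $p'=(p_1,p_2,\dots)$ be the restriction of $p$ to $H^0(E_{\geq k})$, decomposed along the summands. It determines $I_j$ for $j\geq k$. Let $X'$ be the scroll of $E_{\geq k}$.

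The bundle $F$ is globally generated by \eqref{eq:extend}, and $H^0(F)=\ker p$. Its scroll $Y\subseteq\PP(H^0(F))$ contains $X_p$; the existence of such a scroll is known from \cite{BS}. By \eqref{eq:sections} we have $h^0(F(-j))=N_j-H(j)$. Let $r$ be the rank of $F_{\geq k}$ and let $\pi:V^*\to V^*/Kp$ be the projection. The cone over $\sigma_k(X_p)$ is $\overline{\pi(C)}$.

(C) Suppose $N>k$, so that $\dim C=\dim V-N+k$. For $1\leq j\leq k$ put
\[
\varepsilon_j=N-N_{k+j}-j=\sum_{a_i\geq k}\min(a_i-k+1,j)-j\ \geq0 .
\]
Every pencil $U\subseteq S_k$ has the form $\langle gu_1,gu_2\rangle$, with $u_1,u_2$ coprime of some degree $j$. By \eqref{eq:Uperp},
\begin{equation}\label{eq:pencil}
\dim U^\perp=\dim C-k-j-\varepsilon_j .
\end{equation}
These pencils depend on $k+j-2$ parameters. So $\{x\mid\dim I(x)_k\geq2\}$ has codimension at least two in $C$.
\end{nar}

\begin{theorem}\label{thm:acm}
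Suppose that $\sigma_k(X_p)$ has codimension $e\geq2$. If $h\leq1$, then $\sigma_k(X_p)=\sigma_k(Y)$, which is arithmetically Cohen--Macaulay. If $h\geq2$, then $\sigma_k(X_p)$ is arithmetically Cohen--Macaulay if and only if $(h,r)=(2,1)$. This happens exactly in the following cases:
\begin{enumerate}
\item[(a)] $X'=S(a)$ and $p'\in\sigma_2(X')\setminus X'$;
\item[(b)] $X'=S(k,b)$ with $b>k$, $p_2\in S(b)$ and $p'\notin X'$;
\item[(c)] $X'=S(k+1,b)$ with $b>k+1$, and $p'\in\langle S(k+1)\rangle\setminus X'$;
\item[(d)] $k=1$, $X'=S(2,2)$, $p_1$ and $p_2$ span a one-dimensional space, and $p'\notin X'$;
\item[(e)] $X'=S(k,k,c)$ with $c>k$, $p_1$ and $p_2$ are linearly independent, and $p_3=0$.
\end{enumerate}
In these cases $\sigma_k(X_p)$ is a non-normal, arithmetically Gorenstein, Del Pezzo $k$-secant variety.
\end{theorem}

We first estimate the loci where $\pi|_C$ is not injective or is ramified:
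\[
\Delta_1=\{x\in C\mid x+cp\in C\text{ for some }c\neq0\},\qquad\Delta_2=\{x\in C\mid p\in T_xC\}.
\]
Put $Q=\{f\in S_k\mid f^2\in I\}$ and $\Gamma=\bigcup_{0\neq f\in Q}f^\perp$. Codimensions of these subsets of $C$ are taken in $C$.

\begin{lemma}\label{lem:count}
Let $N\geq k+3$, $h\geq2$ and $(h,r)\neq(2,1)$. Then $\Delta_1$ and $\Delta_2\setminus\Gamma$ have codimension at least two. So does $\Delta_2$, except possibly in the following situation:
\begin{enumerate}
\item[$(*)$] $\chr K=2$, $k\geq2$, $h\geq3$, $E_{\geq k}=\OO(2k+2)$, $Q$ is a hyperplane, and $p'$ vanishes on all squares.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_{\geq k}=\bigoplus_{i=1}^r\OO(k-1+\beta_i)$. Then $\sum\beta_i=N-h>0$, and for $1\leq j\leq k$
\begin{equation}\label{eq:three}
\varepsilon_j+H(k+j)=h+\sum_i\min(\beta_i,j)-j\ \geq3 .
\end{equation}
Indeed, the middle term equals $N-j$ if all $\beta_i\leq j$, and it is at least $h+r-1$ otherwise.

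The union of the spaces $f^\perp$ with $0\neq f\in I_k$ has codimension at least $h$. By this and \ref{not:five}(C), we need only consider points $x$ with $I(x)_k=Kf$ and $f\notin I$.

Let $x\in\Delta_1$, say $f'\circ(x+cp)=0$ with $0\neq f'\in S_k$. Then $f$ and $f'$ span a pencil $U$. Write $f=gu_1$ and $f'=gu_2$, with $u_1,u_2$ coprime of degree $j$. The form $gu_1u_2$ annihilates both $x$ and $x+cp$, so it lies in $I_{k+j}$. A binary form has finitely many factorizations up to scalars. So $([f],[f'])$ depends on at most $k+j-H(k+j)$ parameters. For fixed $f,f',c$, the point $x$ lies in a coset of $U^\perp$. By \eqref{eq:pencil} and \eqref{eq:three}, these points form a set of codimension at least $\varepsilon_j+H(k+j)-1\geq2$.

Let $x\in\Delta_2$. The matrix $M_k(x)$ has corank one. The usual description of the tangent space of a determinantal scheme gives $f\circ p=f'\circ x$ for some $f'\in S_k$, and $f'\notin Kf$ because $f\notin I$. Factor $f$ and $f'$ as before. Then $u_1f\circ p=u_2f\circ x=0$, so $gu_1^2\in I$. In particular $f\in Q$ and $x\in\Gamma$.

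Let $\kappa_j$ be the codimension of $\{([g],[u_1])\mid gu_1^2\in I\}$ in $\PP^{k-j}\times\PP^j$. The form $u_2$ matters only modulo $u_1$, which gives $j$ further parameters, and then $x$ lies in a coset of $U^\perp$. So these points form a set of codimension at least $\varepsilon_j+\kappa_j$. Suppose that $\varepsilon_j+\kappa_j\leq1$. Since $N\geq j+3$, we must have $a_n-k+1>j$, and so $E_{\geq k}$ has rank $1+\varepsilon_j$.

\emph{Case $\varepsilon_j=1$.} Here all forms $gu_1^2$ lie in $I$, while $H(k+j)\geq2$. These forms span $S_{k+j}$ unless $\chr K=2$ and $j=k$. In that case $I_{2k+1}=S_{2k+1}$, so the components of $p$ of degree above $2k$ vanish. Then $H(2k)\geq2$ forces $E_{\geq k}=\OO(2k)^2$, whence $k=\varepsilon_k=1$. But now $s^2,t^2\in I$ gives $H(2)\leq1$, a contradiction.

\emph{Case $\varepsilon_j=0$.} Here $E_{\geq k}=\OO(a)$ and $\varepsilon_k=0$, so $H(2k)\geq3$. As $\kappa_j\leq1$, the set $Q$ has codimension at most one in $S_k$.

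Suppose $\chr K\neq2$. Then $Q$ is defined by $H(2k)$ independent quadrics, so it contains a hyperplane $Q_0$. By polarization $Q_0\cdot Q_0\subseteq I$. Comparing orders of vanishing at a point shows that $\dim(Q_0\cdot Q_0)\geq2k-1$. So $H(2k)\leq2$, a contradiction.

Hence $\chr K=2$, and $Q$ is a linear subspace. The forms $sf^2,tf^2$ with $f\in Q$ span a subspace of $I_{2k+1}$ of dimension $2\dim Q\geq2k$, so $H(2k+1)\leq 2$. Since $H(2k)\geq3$, formula \eqref{eq:binary} gives $\rho\geq3$, $a=2k+2$ and $H(2k+1)=2$. Thus $\dim Q=k$. If $Q=lS_{k-1}$ for a linear form $l$, then $p'$ vanishes on $l^2S_{2k}$, contrary to $\rho\geq3$. So $Q$ has no base point. It follows that $k\geq2$, that $Q$ has type $(\emptyset\,|\,2,1,\dots,1)$, and hence that $S_1Q=S_{k+1}$. So $p'$ vanishes on all squares. Finally $h\geq3$ by \eqref{eq:binary}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:acm}.}
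Since $e>0$, we have $N>k$. The space $P=S_k\circ p$ has dimension $h$. By \eqref{eq:sections}, the apolar ideal of $\pi(x)\in H^0(F)^*$ satisfies
\[
I(\pi(x))_k=\{f\in S_k\mid f\circ x\in P\}.
\]
So the cone $C_Y$ over $\sigma_k(Y)$ is the image of the vector bundle $\mathcal Z=\{([f],\pi(x))\mid f\circ x\in P\}$ over $\PP^k$, and it contains $\pi(C)$. If $h\leq1$, a general point of $\mathcal Z$ has $f\circ(x-cp)=0$ for some $c$. Hence $\overline{\pi(C)}=C_Y$. From now on let $h\geq2$.

\emph{Step 1: a finite extension.} Let $R$ be the homogeneous coordinate ring of $\sigma_k(X_p)$, and choose $z\in V$ with $p(z)=1$. Then $K[C]=R[z]$. In suitable bases $M_k(p)$ has an identity block of size $h$ in the upper left corner and zeros elsewhere. The first maximal minor of $M_k$ is then $\delta z^h$ plus terms of lower degree in $z$. Here $\delta$ is a minor of size $k+1-h$ with entries in $\ker p$, and $\delta=1$ if $h=k+1$.

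By $1$-genericity $\delta\neq0$, so $\delta$ does not vanish identically on $C_{k+1-h}\subseteq C$. Therefore $R_\delta\subseteq R_\delta[z]$ is a finite extension of domains. In particular $e=N-k-1$, and $N\geq k+3$. At a point of $C_{k+1-h}$, all maximal minors of $M_k$ vanish to order at least $h$. Hence
\begin{equation}\label{eq:fibre}
\operatorname{Spec}R_\delta[z]\to\operatorname{Spec}R_\delta\ \text{ has a fibre of length at least }h .
\end{equation}

\emph{Step 2: necessity.} Suppose that $R$ is Cohen--Macaulay and $(h,r)\neq(2,1)$. By Serre's condition $S_2$, a domain which is finite over $R_\delta$ and agrees with it in codimension one equals $R_\delta$. The map \eqref{eq:fibre} is an isomorphism away from $\pi(\Delta_1\cup\Delta_2)$, but it is not an isomorphism. By Lemma \ref{lem:count} we must be in situation $(*)$, and the irreducible set $\Gamma$ must be a divisor on which $\delta$ is not identically zero. We shall prove that $z^2\in R_\delta$. This contradicts \eqref{eq:fibre}, because $h\geq3$.

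For a hyperplane $B\subset S_{k+1}$, let $\Theta(x)$ be the determinant of the symmetric form $(u,v)\mapsto x(uv)$ on $B$. It vanishes on $C$: if $f\circ x=0$, then $B\cap fS_1\neq0$ lies in the radical. In characteristic two, a symmetric determinant is a polynomial in the diagonal entries and the squares of the other entries. The diagonal entries lie in $\ker p$ by $(*)$. So $\Theta$ is a polynomial in $z^2$ over $\operatorname{Sym}(\ker p)$.

It suffices to find $B$ and $x\in\Gamma$ such that $c^2$ has non-zero coefficient in $\Theta(x+cp)$. The same then holds for a general $x\in\Gamma$, and such an $x$ is not in $\Delta_1$. So the fibre of $\operatorname{Spec}R_\delta[z^2]$ over $\pi(x)$ is one reduced point. Thus $R_\delta[z^2]$ agrees with $R_\delta$ in codimension one, and the two rings are equal.

Take $f\in Q\setminus I$ and a linear form $l\nmid f$, and put $B=l^2S_{k-1}\oplus Klf$. A point $x\in f^\perp$ induces a functional $\xi$ on the algebra $S/(f,l-1)$, and every functional arises in this way. Since $f^2\in I$, the element $f\circ p$ induces a functional $\eta\neq0$ on the same algebra. Suppose that the form $\xi(uv)$ is non-degenerate, and write $\eta=\xi(\gamma\,\cdot)$. The matrix of $x+cp$ on $B$ is
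\[
\begin{pmatrix}\xi(uv)+O(c)&c\,\eta(u)\\ c\,\eta(v)&0\end{pmatrix}.
\]
So the coefficient in question is a non-zero multiple of $\xi(\gamma^2)$.

A general $f\in Q$ is not in $I$, because $\dim I_k<k$. If it is square-free, the algebra is $K^k$, and $\xi(\gamma^2)=\sum\eta_i^2/\xi_i\neq0$ for general $\xi$. Otherwise $Q$ is the irreducible hypersurface of forms with a multiple root. This hypersurface spans $S_k$ for $k\geq3$, so $k=2$ and $Q=\langle s^2,t^2\rangle$. Then $p'$ is, up to a scalar, the coefficient of $s^3t^3$. Take $f=s^2$ and $l=t$, so that $\eta$ is the coefficient of $s$ on $K[s]/(s^2)$. For $\xi=\eta((1+s)\,\cdot)$ we get $\gamma=1+s$ and $\xi(\gamma^2)=1$.

\emph{Step 3: sufficiency.} Let $(h,r)=(2,1)$. Put $N'=N-2=e+k-1$ and $w=h^0(F)$. Then $F_{\geq k}=\OO(b)$ with $b=e+2k-2$. The ring $A=K[C_Y]$ is Cohen--Macaulay of codimension $e-1$. So $R=A/\mathfrak a$ for a prime $\mathfrak a$ of height one.

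Let $C^\circ\subset C_Y$ be the set of points $y$ with $\dim I(y)_k=1$. It is isomorphic to an open subset of $\mathcal Z$. Its complement has codimension at least two, by \ref{not:five}(C) applied to $Y$. So $A$ is normal. Let $\mathcal L$ be the pull-back of $\OO_{\PP^k}(1)$ to $C^\circ$, and let $[i]$ denote the shift by $i$ of the grading in $y$. We make three computations on $C^\circ$.

First, $\mathcal Z$ is cut out transversally in $\PP^k\times H^0(F)^*$ by $N'$ equations which are bilinear in $(f,y)$. By adjunction,
\[
\omega_{C^\circ}\cong\mathcal L^{e-2}[N'-w].
\]

Second, $(f\circ p)\wedge(f\circ x)\in\bigwedge^2P\cong K$ is well defined on $\mathcal Z$. It is quadratic in $f$ and linear in $y=\pi(x)$. On the fibre over $f\notin I_k$ it is a non-zero linear form with kernel $\pi(f^\perp)$. As $I_k$ has codimension two, its zero divisor is reduced and irreducible, and on $C^\circ$ it is the divisor defined by $\mathfrak a$. Thus
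\[
\mathfrak a|_{C^\circ}\cong\mathcal L^{-2}[-1].
\]

Third, $(g,v)\mapsto y(gv)$ pairs the $k$-dimensional spaces $S_{k-1}$ and $S_{b-k+1}/fS_{b-2k+1}$. The latter spaces form a bundle with determinant $\mathcal L^{b-2k+2}=\mathcal L^e$. The pairing is perfect on $C^\circ$, since a form $g\neq0$ in its kernel would give $gS_1\subseteq I(y)_k$. Its determinant yields
\[
\mathcal L^e\cong\OO_{C^\circ}[k].
\]
(This reflects the known torsion in the class group of a Hankel determinantal ring \cite{CMSV}.)

The modules $\omega_A$ and $\mathfrak a$ are reflexive, so these isomorphisms give $\omega_A\cong\mathfrak a[k+1+N'-w]$. The quotient of a Cohen--Macaulay ring by a proper ideal isomorphic to the canonical module is Gorenstein \cite[Proposition 3.3.18]{BH}. So $R$ is Gorenstein, with $\omega_R=\Ext^1_A(R,\omega_A)\cong R[k+1+N'-w]$.

Since $\dim R=w-e$, the $h$-vector of $R$ is symmetric and ends in degree $2k$. No form of degree at most $k$ vanishes on $\sigma_k(X_p)$, so its $i$-th entry is $\binom{e+i-1}{i}$ for $i\leq k$. This gives the degree and the sectional genus of \ref{not:five}(A).

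A general $y\in\overline{\pi(C)}$ has $I(y)_k=Kf$ with $f\notin I$. Its lift to $C$ is then determined by the linear equation $f\circ x=0$. So $\pi|_C$ is birational onto its image, and $R$ is not normal by \eqref{eq:fibre}. Being Cohen--Macaulay, $R$ is singular in codimension one. Hence $\sigma_k(X_p)$ is not normal.

\emph{Step 4: the list.} Let $n'$ be the rank of $E_{\geq k}$. Then
\[
r=h^0(F(-k))-h^0(F(-k-1))=n'-H(k)+H(k+1).
\]
So $(h,r)=(2,1)$ means that $H(k)=2$ and $H(k+1)=3-n'$. We use $N\geq k+3$ throughout.

If $n'=1$, then $X'=S(a)$ with $a\geq2k+2$. By \eqref{eq:binary} the conditions say that $\rho=2$. This is (a).

If $n'=3$, the conditions say that the components of degree above $k$ vanish and that those of degree $k$ span a two-dimensional space. As $N>3$ excludes $S(k,k,k)$, this is (e).

Let $n'=2$ and $X'=S(a,b)$ with $a\leq b$. By \eqref{eq:binary}, $H(k+1)=1$ forces each non-zero component of degree at least $k+2$ to lie on its rational normal curve. If $a=k$, then $b\geq2k+1$, and the conditions are those of (b).

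Finally let $a>k$. A non-zero component of degree at least $k+2$ would give $I_{k+1}=lS_k$ for a linear form $l$. Then $l\circ p'=0$ and $H(k)=1$, which is excluded. So the conditions say that the non-zero components have degree $k+1$ and represent a single point outside $S(k+1)$. This is (c) if $b>k+1$. If $b=k+1$, then $N=4$, so $k=1$ and we get (d). \qed

\begin{remark}
(A) Choe and Kwak \cite{CK} ask which smooth surfaces have a Del Pezzo $k$-secant variety. Case (c) gives examples for every $k\geq3$ and every codimension $e\geq2$. Take $X=S(k+1,2k+e-2)$ and a general point $p\in\langle S(k+1)\rangle$. Then $p\notin\sigma_2(X)$, so $X_p$ is smooth, while $\sigma_k(X_p)$ is Del Pezzo of codimension $e$.

(B) When $k\geq2$ and $\sigma_k(X_p)$ is not arithmetically Cohen--Macaulay, we do not determine its arithmetic depth.
\end{remark}

\end{document}
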